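\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the Gy\H ori--Tuza conjecture\\ on edges and triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Kr\'al', Lidick\'y, Martins and Pehova, conjectured by Gy\H ori and Tuza:
every $n$-vertex graph has an edge decomposition into copies of $K_2$ and $K_3$ whose orders add up to at most $(1/2+o(1))n^2$.
The dual of the fractional version follows from a one-paragraph induction, as in Mantel's theorem,
and a second moment argument completes the proof.
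No computer, symmetrization or regularity lemma is used.
\end{abstract}

\section{Introduction}

How economically can the edges of a graph be split into cliques?
The first answer to this question goes back to 1966.

\begin{theorem}[Erd\H os, Goodman and P\'osa~\cite{egp}]
\label{thm-egp}
Every $n$-vertex graph is an edge-disjoint union of at most $\lfloor n^2/4\rfloor$ edges and triangles.
\end{theorem}

Katona and Tarj\'an proposed charging each clique its number of vertices.
Call the total charge the \emph{cost} of a decomposition.
Their conjecture was settled by Chung~\cite{chung}, Gy\H ori and Kostochka~\cite{gk}, and Kahn~\cite{kahn81}.

\begin{theorem}[Chung~\cite{chung}; Gy\H ori and Kostochka~\cite{gk}]
\label{thm-cost}
Every $n$-vertex graph has an edge decomposition into cliques of cost at most $n^2/2$.
\end{theorem}

Let $\pi_3(G)$ be the least cost of a decomposition of $G$ that uses only edges and triangles.
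Gy\H ori and Tuza~\cite{gt} bounded $\pi_3(G)$ by $9n^2/16$ and
predicted an asymptotic common strengthening of Theorems~\ref{thm-egp} and~\ref{thm-cost}.

\begin{conjecture}[Gy\H ori and Tuza, see~{\cite[Problem 40]{tuza}}]
\label{conj}
If $G$ has $n$ vertices, then $\pi_3(G)\le(1/2+o(1))n^2$.
\end{conjecture}

Both complete graphs and balanced complete bipartite graphs show that $1/2$ cannot be lowered.
Kr\'al', Lidick\'y, Martins and Pehova~\cite{klmp} proved the conjecture
by a flag algebra computation involving all $1044$ graphs on seven vertices.
Building on this computation, Blumenthal et al.~\cite{blpppv} showed that $\pi_3(G)\le n^2/2+1$ for large $n$.
The simplest earlier proof that we know is the computer-free one of Balogh and Wigal~\cite{bw},
which follows the framework of~\cite{bhknw} and also handles larger cliques.
They reduce the fractional problem to complete multipartite graphs by Zykov symmetrization, and
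treat these graphs by an induction on the number of parts and a series of polynomial inequalities.
Both~\cite{klmp} and~\cite{bw} then pass to integral decompositions by the theorem of Haxell and R\"odl~\cite{hr},
which rests on the regularity lemma and the nibble method.

We simplify both steps.
Lemma~\ref{lm-fract} settles the fractional problem in one paragraph, and
a reader who accepts the Haxell--R\"odl theorem needs nothing more.
Lemma~\ref{lm-round} replaces that theorem by a direct argument of about a page.
The resulting proof of Conjecture~\ref{conj} relies only on linear programming duality and Chebyshev's inequality.

The tools that we combine have precedents.
Deleting both ends of an edge is the textbook proof of Mantel's theorem;
for weighted versions of that theorem, see~\cite{bt,fk} and~\cite[Lemma 3.2]{cz}.
Zhang~\cite{zhang} used duality and a different weighted Mantel theorem, proved with the forest polytope,
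for the problem of Erd\H os in which $K_i$ costs $i-1$.
Apart from its explicit bounds, Lemma~\ref{lm-round} is a case of Kahn's fractional form~\cite{kahn96} of the Frankl--R\"odl--Pippenger theorem.
The random process in its proof, and the way we track it, are adapted from
the online matching algorithm of Blikstad, Svensson, Vintan and Wajc~\cite{bsvw};
we use triangles in place of edges and a variance bound in place of Freedman's inequality.
The averaging over induced subgraphs in the proof of Theorem~\ref{thm-main} comes from~\cite{klmp}.

\section{Preliminaries}

We identify a triangle with the set of its three edges.
The subgraph of $G$ induced by a vertex set $W$ is denoted by $G[W]$, and
$\nu(G)$ is the largest number of edge-disjoint triangles in $G$.

A \emph{fractional $3$-decomposition} of $G$ is a non-negative function $x$ on the edges and triangles of $G$
such that $x(e)+\sum_{t\ni e}x(t)=1$ for every edge $e$.
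Its \emph{cost} is $c(x)=2\sum_e x(e)+3\sum_t x(t)$, and $\pi_{3,f}(G)$ is the least possible cost.
Adding up the constraints gives $\sum_e x(e)+3\sum_t x(t)=|E(G)|$.
Since ordinary decompositions are the functions $x$ with values in $\{0,1\}$, we get
\begin{equation}
c(x)=2|E(G)|-3\sum_t x(t)\qquad\mbox{and}\qquad\pi_3(G)=2|E(G)|-3\nu(G).\label{eq-cost}
\end{equation}

\subsection{Linear programming duality}

Call a weighting $w:E(G)\to\mathbb{R}$ \emph{admissible} if every edge has weight at most $2$ and
the edges of every triangle have total weight at most $3$. Negative weights are allowed.
The linear program defining $\pi_{3,f}(G)$ is feasible and bounded, so the duality theorem gives
\begin{equation}
\pi_{3,f}(G)=\max\Big\{\sum_{e\in E(G)}w(e)\;:\;w\mbox{ is admissible}\Big\}.\label{eq-dual}
\end{equation}

\section{Main result}

The heart of the proof is the following lemma.

\begin{lemma}
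\label{lm-fract}
If $G$ has $n$ vertices, then $\pi_{3,f}(G)\le n^2/2$.
\end{lemma}

\begin{proof}
By \eqref{eq-dual}, it suffices to show that an admissible weighting $w$ has total weight at most $n^2/2$.
We use induction on $n$.
If no edge has weight more than $1$, the total is at most $\binom n2$.
Otherwise, take an edge $uv$ with $w(uv)>1$.
Every other vertex $z$ sends weight at most $2$ to $\{u,v\}$:
either there is at most one edge between $z$ and $\{u,v\}$, or
$uvz$ is a triangle and $w(uz)+w(vz)\le 3-w(uv)<2$.
Applying induction to $G-u-v$, we bound the total weight by
\[
\frac{(n-2)^2}{2}+2(n-2)+2=\frac{n^2}{2}.\qedhere
\]
\end{proof}

For triangles, the Haxell--R\"odl theorem~\cite{hr} says that $\sum_t x(t)\le\nu(G)+o(n^2)$
for every fractional $3$-decomposition $x$ of an $n$-vertex graph $G$.
Together with \eqref{eq-cost} and Lemma~\ref{lm-fract}, this already proves Conjecture~\ref{conj}.
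We can avoid that theorem because it is enough to round decompositions in which all triangles have small weight.

\begin{lemma}
\label{lm-round}
Let $0<\eps<1/100$, and let $x$ be a fractional $3$-decomposition of a graph $G$ with $x(t)\le\eps^9$ for every triangle $t$.
Then $\pi_3(G)\le c(x)+100\eps|E(G)|$.
\end{lemma}

\begin{proof}
Put $q(t)=(1-2\eps)x(t)$.
We select edge-disjoint triangles at random, aiming to select each triangle $t$ with probability close to $q(t)$.

Each edge $e$ carries a number $Y_e$, initially $1$.
For a set $S$ of edges, write $Y_S=\prod_{e\in S}Y_e$.
The triangles take turns in a fixed order.
At its turn, a triangle $t$ is \emph{blocked} if $Y_e>1/\eps$ for some $e\in t$.
Let $p_t=0$ if $t$ is blocked, and $p_t=q(t)Y_t$ otherwise; in both cases $p_t\le\eps^6$.
With probability $p_t$, select $t$ and set $Y_e=0$ for its three edges.
If $t$ is not selected, divide these three numbers by $1-p_t$.
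A zero stays zero, so the selected triangles are edge-disjoint.
A number above $1/\eps$ never changes again, so $Y_e\le2/\eps$ throughout.
The update rule has the following property.
\begin{itemize}
\item[$(*)$] Conditioned on the past, the turn of $t$ preserves $Y_S$ in expectation if $|S\cap t|\le1$, and
multiplies it in expectation by $1/(1-p_t)$ if $|S\cap t|=2$.
\end{itemize}
Let $Y^t_S$ be the value of $Y_S$ just before the turn of $t$.
Distinct triangles share at most one edge, so $(*)$ gives $\EE Y^t_S=1$ whenever $S\subseteq t$.

We show that blocking is rare.
Fix an edge $e=uv$, let $A_t=Y^t_{t\setminus\{e\}}$ for each triangle $t\ni e$, and set
\[
Z=\sum_{t\ni e}q(t)A_t.
\]
As long as $Y_e$ remains non-zero, the turn of a triangle $t\ni e$ decreases $1/Y_e$ by $p_t/Y^t_e\le q(t)A_t$.
Hence $Y_e$ can exceed $1/\eps$ only if $Z>1-\eps$.
On the other hand, $\EE A_t=1$, and so $\EE Z\le1-2\eps$.

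To bound the variance of $Z$, consider triangles $t=uva$ and $t'=uvb$, where $t$ comes first.
By $(*)$, the expectation of $A_{t'}$ conditioned on everything before the turn of $t$ is $Y^t_{t'\setminus\{e\}}$.
Thus $\EE(A_tA_{t'})=\EE Y^t_C$, where $C$ is the four-cycle $\{ua,av,vb,bu\}$.
No triangle contains three edges of $C$, and apart from $t$ and $t'$, only $uab$ and $vab$ can contain two.
So $(*)$ yields
\[
\EE(A_tA_{t'})\le(1-\eps^6)^{-2}\le1+3\eps^6.
\]
Also, $\EE A_t^2\le(2/\eps)^2\,\EE A_t=4\eps^{-2}$.
As $\sum_{t\ni e}q(t)\le1$ and $q(t)\le\eps^9$, we obtain
\[
\operatorname{Var}Z\le3\eps^6+4\eps^{-2}\eps^9\le4\eps^6.
\]
By Chebyshev's inequality, $Y_e$ ever exceeds $1/\eps$ with probability at most $4\eps^4$.

Each triangle $t$ is therefore blocked with probability at most $12\eps^4$.
Since $\EE Y^t_t=1$ and $Y^t_t\le8\eps^{-3}$, it is selected with probability
\[
\EE p_t\ge q(t)\,(1-8\eps^{-3}\cdot12\eps^4)\ge(1-100\eps)x(t).
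\]
Hence $\nu(G)\ge(1-100\eps)\sum_t x(t)$.
The lemma follows from \eqref{eq-cost} and the bound $3\sum_t x(t)\le|E(G)|$.
\end{proof}

It remains to make the weights of triangles small, which we do by averaging.

\begin{theorem}
\label{thm-main}
If $G$ has $n$ vertices, then $\pi_3(G)\le n^2/2+O(n^{19/10})$.
In particular, Conjecture~\ref{conj} holds.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Put $\eps=n^{-1/10}$ and $s=\lfloor n^{1/10}\rfloor$.
For each set $W$ of $s$ vertices, Lemma~\ref{lm-fract} gives a fractional $3$-decomposition $x_W$ of $G[W]$ of cost at most $s^2/2$;
extend it by zero to the other edges and triangles of $G$.
Every edge lies in $\binom{n-2}{s-2}$ of the sets $W$, so $x=\binom{n-2}{s-2}^{-1}\sum_W x_W$ is a fractional $3$-decomposition of $G$.
Every triangle $t$ lies in $\binom{n-3}{s-3}$ of the sets, so
\[
x(t)\le\frac{s-2}{n-2}\le\frac sn\le\eps^9.
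\]
Moreover,
\[
c(x)\le\binom{n-2}{s-2}^{-1}\binom ns\frac{s^2}{2}=\frac{s}{s-1}\binom n2.
\]
Lemma~\ref{lm-round} now gives $\pi_3(G)\le\frac{s}{s-1}\binom n2+50\eps n^2=n^2/2+O(n^{19/10})$.
\end{proof}

Using \eqref{eq-cost}, we can restate the theorem in terms of packings.

\begin{corollary}
\label{cor-main}
If $G$ has $n$ vertices and $n^2/4+k$ edges, then $\nu(G)\ge2k/3-O(n^{19/10})$.
\end{corollary}

\section{Concluding remarks}

The induction in Lemma~\ref{lm-fract} also gives a short proof of the fractional theorem of Balogh and Wigal~\cite{bw} for larger cliques.
Fix $r\ge3$ and let $\theta=\frac{r-2}{r-1}$.
Their theorem says that an $n$-vertex graph $G$ with $\theta n^2/2+k$ edges has a fractional $K_r$-packing of total weight at least $2k/r$.
By duality, we must show that $\sum_e y(e)\ge2k/r$ for every non-negative edge weighting $y$ that gives each $K_r$ weight at least $1$.
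Put $w=1-ry/2$.
Then $w\le1$, each $K_r$ has $w$-weight at most $\theta\binom r2$, and the goal becomes $\sum_e w(e)\le\theta n^2/2$.

Choose a clique $Q$ of the largest order $s\le r-1$ subject to having $w$-weight at least $\theta\binom s2$; a single vertex qualifies.
Every other vertex $z$ sends weight at most $\theta s$ to $Q$.
Indeed, either $Q\cup\{z\}$ is a clique, and then its weight is at most $\theta\binom{s+1}2$,
or $z$ has at most $s-1\le\theta s$ neighbors in $Q$.
The weight of $Q$ itself is at most $\binom s2\le\theta s^2/2$.
Deleting $Q$ thus removes weight at most $\theta(n^2-(n-s)^2)/2$, and induction finishes the proof.

We have not tried to optimize the exponent in Theorem~\ref{thm-main}.
Our argument does not reach the bound $n^2/2+1$ that is known for large $n$~\cite{blpppv}.
Since Lemma~\ref{lm-fract} has no error term, the entire loss comes from averaging and rounding.
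It would be interesting to find an equally short proof that $\pi_3(G)\le n^2/2+O(n)$.

\end{document}
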